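# Rotating Black Holes with Scalar Hair in Brans-Dicke Theory with a Cosmological Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a quadratic potential, four dimensional Brans-Dicke theory is known to have the Kerr-Newman-de Sitter solution with a constant scalar field. We determine when the scalar field must be constant, for every positive potential whose Einstein frame form has nondegenerate critical points. All stationary axisymmetric black holes with a cosmological horizon are hairless if and only if the Einstein frame potential has no local maximum. At every maximum, however flat, we prove that infinitely many two-parameter families of rotating hairy black holes branch off the Kerr-de Sitter solution. For sufficiently flat potentials no uncharged static black hole has hair, so the hair is then due to rotation. The uncharged case of the Gao-Zhang potential in Brans-Dicke-Ni theory is settled for every coupling.

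## I. Introduction

The stationary black holes of general relativity are described by very few parameters. A basic question about any other theory of gravity is whether its black holes are equally simple. In the presence of dark energy the question changes, because the stationary region ends at a cosmological horizon.

Brans-Dicke theory [1] adds one real scalar field to the metric. Hawking showed that this field is constant outside an asymptotically flat stationary vacuum black hole [2], and Sotiriou and Faraoni included a potential under a convexity condition [3]. Gao and Zhang identified $V=2\lambda\phi^2$ as the cosmological term and obtained the Kerr-Newman-de Sitter solution with a constant scalar field [4]. With a cosmological horizon, hair has been excluded for convex potentials in the static [5, 6] and rotating [7] cases. Bhattacharya, Dialektopoulos, Romano and Tomaras treated Brans-Dicke theory itself, and left open the possibility of hair when convexity fails [8].

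For nonconvex potentials, Torii, Maeda and Narita found static spherical hairy solutions numerically, and left the rotating case open [6]. Their solutions require a sufficiently curved potential barrier, as do the static modes near the Nariai limit studied by Gregory, Moss and Oshita [9]. Rotation is known to support hair for a complex time-periodic field [10, 11] and to induce it through a Gauss-Bonnet coupling [12]. Neither mechanism is available in Brans-Dicke theory.

Our purpose is to prove that every nondegenerate positive maximum of the Einstein frame potential produces rotating hairy black holes, with no threshold on its curvature. They solve the full nonlinear field equations. This turns the no-hair theorem into a necessary and sufficient condition, which is Theorem 3 below.

## II. Black holes without hair

The action is

$$S=\int d^4x\sqrt{-g}\left[\phi R-\frac{\omega}{\phi}(\nabla\phi)^2-V(\phi)-F^2\right],\tag{1}$$

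with $\phi>0$, $\omega>-3/2$ and $V$ smooth. Put

$$\bar g_{\mu\nu}=\phi g_{\mu\nu},\qquad \psi=\sqrt{\omega+3/2}\,\ln\phi,\qquad U(\psi)=\frac{V}{2\phi^2}.\tag{2}$$

The Lagrangian becomes $\bar R-(\bar\nabla\psi)^2-2U-\bar F^2$. We work in this Einstein frame and drop the bars. Then

$$\Box\psi=U',\qquad R_{\mu\nu}=\partial_\mu\psi\,\partial_\nu\psi+Ug_{\mu\nu},\tag{3}$$

where the first equation holds for any $F$ and the second for $F=0$.

As in [7, 8], only the region between the horizons is considered. By a *black hole with a cosmological horizon* we mean a $t$-independent solution on $\mathbb R\times\Sigma$ with the following properties:

- The slice $\Sigma$ is compact and connected, and the fields are smooth up to its boundary.
- The lapse $N$ is positive inside $\Sigma$ and vanishes on the boundary, which consists of the horizons.
- Either the shift vanishes (the static case), or the fields are axisymmetric and the shift is parallel to the axial Killing vector.

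An invariant function then satisfies $\Box f=N^{-1}D^i(ND_if)$, so $\int_\Sigma N\Box f=0$. For any constant $\psi_*$ this gives Bekenstein's identities [13]

$$\int_\Sigma NU'=0,\qquad \int_\Sigma N\left[|D\psi|^2+(\psi-\psi_*)U'\right]=0.\tag{4}$$

Say that $U$ has a *barrier* if $U'(\psi_1)>0>U'(\psi_2)$ for some $\psi_1<\psi_2$. Without a barrier we can choose $\psi_*$ so that $(\psi-\psi_*)U'\ge0$ on the range of $\psi$. Then $\psi$ is constant.

For static solutions with $F=0$, Lichnerowicz's eigenvalue argument gives more. The Hessian of $\psi$ has no time-space components, so $\nabla_\mu\nabla_\nu\psi\nabla^\mu\nabla^\nu\psi\ge(\Box\psi)^2/4$. Bochner's formula and Eq. (3) yield

$$\tfrac12\Box|D\psi|^2\ge\tfrac14U'^2+(U''+U)|D\psi|^2+|D\psi|^4 .$$

Since $\int NU'^2=\int NU'\Box\psi=-\int NU''|D\psi|^2$, integration gives

$$\int_\Sigma N\left[\left(\tfrac34U''+U\right)|D\psi|^2+|D\psi|^4\right]\le0.\tag{5}$$

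We have obtained the following.

**Theorem 1.** *A black hole with a cosmological horizon has constant $\phi$ if (a) $U$ has no barrier, or (b) it is static, $F=0$, and $U''\ge-\frac43U$ everywhere.*

Part (a) is the argument of [5–8] with a weaker hypothesis. Part (b) needs no spatial symmetry. Its constant is the one known for $O(4)$ symmetric instantons [14].

For the two-term potential $V=2\lambda\phi^2+\Lambda\phi^{3+2\omega/3}$ of [4], $U'$ never vanishes when $\Lambda\neq0$. By Eq. (4), the $\Lambda$ term therefore excludes black holes with a cosmological horizon altogether, contrary to the statement in [4] that it does not affect them.

## III. Equations for rotating black holes

In Secs. III–V we take $F=0$ and assume

$$U(\psi_0)>0,\qquad U'(\psi_0)=0,\qquad m\equiv-\frac{U''(\psi_0)}{U(\psi_0)}>0.\tag{6}$$

A constant rescaling of the metric sets $U(\psi_0)=3$. Write

$$ds^2=e^{-2u}\left[-W^2dt^2+e^{2\gamma}(dX^2+dy^2)\right]+e^{2u}(d\varphi-\Omega\,dt)^2,\tag{7}$$

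where $X=x/\sqrt\epsilon$ and the constant $\epsilon$ is an unknown. The horizons are at $x=0,\pi$ and the axes at $y=0,y_1$. Indices $a,b$ and the operators $\partial,\Delta$ refer to the flat $(X,y)$ plane. The twist potential $Y$ is defined by

$$\Omega_X=2We^{-4u}Y_y,\qquad \Omega_y=-2We^{-4u}Y_X.\tag{8}$$

Regard $\Phi=(u,Y)$ as a map into the hyperbolic plane $du^2+e^{-4u}dY^2$, which has curvature $-4$. From now on $D$ denotes its connection. The orthonormal frame $e_1=\partial_u$, $e_2=e^{2u}\partial_Y$ obeys $D_{e_1}e_1=0$ and $D_{e_2}e_1=-2e_2$.

With $Q=Ue^{2\gamma-2u}$, the standard reduction along $\partial_\varphi$ [15] turns Eq. (3) into

$$\begin{aligned}
E_W&\equiv W^{-1}\Delta W+2Q=0,\\
E_\Phi&\equiv W^{-1}D^a(W\partial_a\Phi)+Qe_1=0,\\
E_\gamma&\equiv\Delta\gamma+|\partial\Phi|^2+\tfrac12|\partial\psi|^2+Q=0,\\
E_\psi&\equiv W^{-1}\partial^a(W\partial_a\psi)-e^{2\gamma-2u}U'=0,
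\end{aligned}\tag{9}$$

together with the constraints

$$T_{ab}\equiv\left[W_{ab}-W_a\gamma_b-W_b\gamma_a+W(2\Phi_a\cdot\Phi_b+\psi_a\psi_b)\right]_{\text{trace-free}}=0.\tag{10}$$

Differentiating the definition of $T_{ab}$ gives, for arbitrary fields,

$$\partial^aT_{ab}=\tfrac12e^{2\gamma}\partial_b(e^{-2\gamma}WE_W)-W_bE_\gamma+W(2E_\Phi\cdot\Phi_b+E_\psi\psi_b).\tag{11}$$

**The background.** For $\psi=\psi_0$ we have the Kerr-de Sitter solution,

$$\begin{gathered}
e^{2\gamma-2u}(dX^2+dy^2)=\rho^2\left(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\right),\qquad W=\frac{\sqrt{\Delta_r\Delta_\theta}\,\sin\theta}{\Xi},\\
e^{2u}=\frac{\Delta_\theta(r^2+a^2)^2-\Delta_ra^2\sin^2\theta}{\Xi^2\rho^2}\sin^2\theta,\qquad \Omega=\frac{\Xi a}{r^2+a^2}+O(\Delta_r).
\end{gathered}$$

Here $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+a^2\cos^2\theta$, $\Xi=1+a^2$ and $\Delta_r=(r^2+a^2)(1-r^2)-2Mr$. Let the horizons be at $r_0\mp\eta$, and set $z=r_0^2$. Then

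$$a^2=\frac{(z-\eta^2)(1-3z-\eta^2)}{1+z-\eta^2},\qquad \Delta_r=\left[\eta^2-(r-r_0)^2\right]\left[r^2+2r_0r-\frac{a^2}{z-\eta^2}\right].$$

Substitute $r=r_0-\eta\cos\tilde x$, corotate with one horizon, and absorb a factor $\eta$ into $t$. The family then depends smoothly on $(z,\eta)$ through $\eta=0$. There it is the rotating Nariai solution [16], with

$$\begin{gathered}
\epsilon=B\equiv3z-\frac{a^2}{z}=\frac{3z^2+6z-1}{1+z},\qquad dy=\frac{d\theta}{\sqrt{\Delta_\theta}},\qquad Q=3\rho^2,\\
W=w\sin x,\qquad e^\gamma=w(y)\equiv\frac{z+a^2}{\Xi}\sqrt{\Delta_\theta}\sin\theta,\qquad e^{u_0}=\frac w\rho,\qquad Y_0'=\frac{Ce^{4u_0}}{w}.
\end{gathered}\tag{12}$$

The constant $C$ is nonzero, and we take $Y_0(y)$ odd about the equator. The parameter range is

$$z_*\equiv 2/\sqrt3-1<z<1/3.$$

The upper end is static. At the lower, ultracold end, $B\to0$. From $3z_*>4/9$ and $1-3(z+a^2)=(1-2z)(1-3z)/(1+z)$ we get

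$$0<B<3z<1,\qquad \tfrac49<Q<1.\tag{13}$$

With $v=d\Phi_0/dy$, Eq. (9) gives on this background

$$w''=(B-2Q)w,\qquad D(wv)=-wQe_1.\tag{14}$$

**The unknowns.** Fix one background (12) and write

$$W=e^sw\sin x,\quad u=u_0+p,\quad Y=jY_0+e^{4u_0}q,\quad e^\gamma=we^n,\quad \psi=\psi_0+\chi,\tag{15}$$

with $j$ a constant near $1$. Reflecting the rectangle in its sides produces a torus. We require $s,p,q,n,\chi$ to be even across every side. About the equator $q$ is odd and the others are even. The unknowns lie in the closure of such smooth functions in the Hölder norm $C^{2,1/2}$, and the equations lie in the corresponding closure in $C^{0,1/2}$.

Nearby Kerr-de Sitter solutions have the form (15), after a common rescaling of $X$ and $y$ that keeps $y_1$ fixed. For $Y$ this follows from Eq. (8), which gives $Y_y=O(y^3)$ and $Y_X=O(y^4)$.

For nonnegative integers $I,J$ define

$$\Delta_{I,J}=\epsilon(\partial_x^2+I\cot x\,\partial_x)+\partial_y^2+J(w'/w)\partial_y.$$

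This is the Laplacian on rotationally invariant functions of a smooth metric on $S^{I+1}\times S^{J+1}$. (A similar lift to higher dimensions is used in [11].) By Schauder theory it is Fredholm of index zero between our spaces.

Divide the $e_2$ component of $E_\Phi$ by $e^{2u_0-2p}$. Since $u_0'-w'/w$ is smooth, the five expressions in Eq. (9) become

$$\begin{gathered}
\Delta_{2,2}s,\qquad \Delta_{1,1}p+u_0's_y,\qquad \Delta_{1,5}q+(4u_0'q+jC/w)(s-4p)_y,\\
\Delta_{0,0}n+2u_0'p_y,\qquad \Delta_{1,1}\chi,
\end{gathered}\tag{16}$$

plus smooth functions of the position, the unknowns and their first derivatives. For even $f$ we have $f_y/y=\int_0^1f_{yy}(x,ty)\,dt$. Hence Eq. (9) defines a smooth map between our spaces.

The system (16) is triangular in the order $s,p,q,n,\chi$, and the omitted terms linearize to compact operators. So the linearization is Fredholm of index zero. Applying elliptic regularity repeatedly in the same order shows that solutions are smooth.

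**The constraints.** Following Wiseman [17], we use the Cauchy-Riemann structure of Eq. (11). Let $Z=X+iy$ and $\mathcal T=T_{XX}-iT_{Xy}$. For smooth fields (15), $\mathcal T$ is smooth on the torus, because the poles of $W_y\gamma_y$ and $Wu_y^2$ cancel. The component $T_{XX}$ is odd across each side, and

$$T_{Xy}=e^\gamma\partial_y(e^{-\gamma}W_X)\ \text{ on the horizons},\qquad T_{Xy}=-W_y\,\partial_X(n-2p)\ \text{ on the axes}.\tag{17}$$

In particular $\mathcal T$ vanishes at the four corners. If every equation in (9) except $E_\gamma=0$ holds, Eq. (11) reads

$$\partial_{\bar Z}\mathcal T=-E_\gamma\,\partial_ZW.\tag{18}$$

Let $\zeta$ be the Weierstrass zeta function of the torus. The elliptic functions

$$K_1(Z)=i[\zeta(Z)-\zeta(Z-iy_1)],\qquad K_2(Z)=K_1(Z-\pi/\sqrt\epsilon)$$

have simple poles at the two corners of the first and second horizon, respectively. Multiply Eq. (18) by $K_i$ and integrate over the torus. The left side gives zero, because $\mathcal T$ vanishes at the poles. Therefore

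$$\int E_\gamma G_i\,dX\,dy=0,\qquad G_i={\rm Re}(K_i\,\partial_ZW),\qquad i=1,2.\tag{19}$$

Near $Z=0$ we have $W\simeq cXy$ with $c\ne0$, so $\partial_ZW\simeq-icZ/2$. The other corners are similar. It follows that $G_i$ is continuous, takes one nonzero value at both corners of the $i$th horizon, and vanishes at the other two corners.

Choose smooth nonnegative bump functions $b_i$ of unit integral, with the symmetries of $n$, concentrated near the corners of the $i$th horizon. The matrix $\int G_ib_l$ is then nearly diagonal and invertible, both on the background and near it. We replace the gravitational equations by

$$\begin{gathered}
E_W=0,\qquad E_\Phi=0,\qquad E_\gamma=c_1b_1+c_2b_2,\\
s(0,0)=0,\qquad (n-2p)(0,0)=0,\qquad A_\pi-A_0=d.
\end{gathered}\tag{20}$$

Here $c_1,c_2$ are unknown constants, and $A_x=2\pi\int_0^{y_1}we^n\,dy$ gives the horizon areas at $x=0,\pi$.

For a solution of Eq. (20) and $E_\psi=0$ near the background, Eq. (19) forces $c_1=c_2=0$. Then $\mathcal T$ is holomorphic on the torus and vanishes at a corner, so $\mathcal T=0$. *Thus Eq. (20) and $E_\psi=0$ imply all the field equations.*

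## IV. Perturbations of the rotating Nariai solution

We now solve Eq. (20) for $(s,p,q,n,\epsilon,c_1,c_2)$, treating $(j,d,\chi)$ as parameters. Three constants and three conditions have been added, so the linearization at the background still has index zero. It suffices to show that its kernel is trivial.

In this section $h=(s,p,q,n)$ and $\dot\epsilon$ denote linear perturbations, and $Q$ has its background value. The linearized form of Eq. (19) shows that the perturbations of $c_1,c_2$ vanish. What remains is $\mathcal Lh=(\dot\epsilon,0,0,0)$, where $\mathcal L$ is the linearization at fixed $\epsilon$.

The coordinate $x$ enters $\mathcal L$ only through $\partial_x^2$ and $\cot x\,\partial_x$. Up to terms of degree $k-2$, these multiply $\cos^kx$ by $-k^2$ and $-k$. Hence $\mathcal L$ preserves polynomials in $\cos x$ of degree at most $k$. It acts on the leading coefficient by an ordinary differential operator $\mathcal L_k$, which also has index zero by Eq. (16).

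Put $\xi=\delta\Phi=pe_1+e^{2u_0}qe_2$ and $f=n-p$. The equations for the leading coefficient are

$$s''+2(w'/w)s'-Bk(k+2)s+4Qf=\dot\epsilon,\tag{21}$$

$$n''-Bk^2n+2v\cdot D\xi+2Qf=0,\tag{22}$$

$$w^{-1}D(wD\xi)-Bk(k+1)\xi-4\left[|v|^2\xi-(v\cdot\xi)v\right]+s'v+2Q(fe_1-\xi_2e_2)=0,\tag{23}$$

where $\dot\epsilon$ is present only for $k=0$.

**Conditions on the axes.** Take a solution of Eqs. (21)–(23) and insert $h(y)\cos^kx$ into the linearization of Eq. (11). The right side contains no $x$-frequency above $k-1$. The parts of $\delta\mathcal T$ with frequency $\pm(k+1)$ are therefore holomorphic on the torus, and so vanish. The coefficient of $\cos^{k+1}x$ in $\delta T_{Xy}$ then gives

$$(k+1)s'-n'-k(w'/w)n+2k\,v\cdot\xi=0.\tag{24}$$

On the axes $w\,v\cdot\xi\to w'p$. For $k\ge1$, Eq. (24) thus implies

$$n=2p\quad\text{at } y=0,y_1.\tag{25}$$

For $k=0$ we assume Eq. (25), which will be supplied by Eq. (20).

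Multiply Eq. (22) by $w$ and integrate by parts using Eq. (14). The boundary term is $-[w'(n-2p)]=0$ and the terms containing $Q$ cancel. This leaves $B(1-k^2)\int wn\,dy=0$, so for $k\neq1$

$$\int wn\,dy=0.\tag{26}$$

For $k=1$ we assume Eq. (26), which will also be supplied by Eq. (20).

**An integral identity.** The next step is in the spirit of Carter's identity [18]. Multiply Eqs. (21), (22) and (23) by $wn$, $-ws$ and $-2w\xi$, and add. By Eq. (14), the terms containing $s$ combine into

$$\left[n(ws)'-wsn'-2ws\,v\cdot\xi\right]'-B(2k+1)wsn.$$

On the axes the bracket equals $w's(n-2p)=0$. The $\dot\epsilon$ term integrates to zero by Eq. (26).

Let $\tilde s$ be $s$ minus its mean with respect to $w\,dy$. Using Eq. (26) once more, we obtain

$$B(2k+1)\int w\tilde sn=\int w\left[4Qf^2+4Q\xi_2^2+2|D\xi|^2+8|v\wedge\xi|^2+2Bk(k+1)|\xi|^2\right].\tag{27}$$

To bound the left side, let $\|\cdot\|$ be the norm of $L^2(w\,dy)$ and put $P=\|\sqrt Qf\|$. Multiplying Eq. (21) by $w\tilde s$ and integrating gives

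$$\|\tilde s'\|^2+Bk(k+2)\|\tilde s\|^2+\int w\left(\tfrac B2-Q\right)\tilde s^2-\tfrac12\left[w'\tilde s^2\right]_0^{y_1}=4\int wQf\tilde s.$$

The last term on the left, with its sign, is nonnegative. Also $w\,dy\propto\sin\theta\,d\theta$ and $\tilde s'^2\ge\tilde s_\theta^2$. As $\tilde s$ is even about the equator and has zero mean, the spectrum of the round sphere gives $\|\tilde s'\|^2\ge6\|\tilde s\|^2$. With Eq. (13) we find

$$\|\tilde s\|\le\frac{4P}{5+Bk(k+2)},\qquad \|n\|\le\tfrac32P+\|\xi\|.\tag{28}$$

Suppose $k\ge1$, and set

$$\beta=\frac{B(2k+1)}{5+Bk(k+2)}\le\frac{2k+1}{k^2+2k+5}\le\frac25.$$

Since also $\beta\le B(2k+1)/5$, the left side of Eq. (27) is at most

$$4\beta P\left(\tfrac32P+\|\xi\|\right)\le(6\beta+1)P^2+4\beta^2\|\xi\|^2\le\tfrac{17}5P^2+\tfrac8{25}B(2k+1)\|\xi\|^2.$$

The right side is at least $4P^2+2Bk(k+1)\|\xi\|^2$. Hence $f$, $\xi$, $n$ and $\tilde s$ vanish, and Eq. (21) gives $s=0$.

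Suppose $k=0$. Equations (24) and (26) give $n=\tilde s$, so the left side of Eq. (27) is at most $16P^2/25$. Again $f$, $\xi$, $n$ and $\tilde s$ vanish. Now $s$ is constant, and Eq. (21) gives $\dot\epsilon=0$.

**The full kernel.** For $k\ge2$ no extra assumption was made, so $\mathcal L_k$ is injective and hence invertible.

Consider the map induced by $\mathcal L$ on the quotients of our spaces by the polynomials of degree at most one in $\cos x$. It is Fredholm of index zero, since both $\mathcal L$ and its restriction to those polynomials are. By induction on the degree, its range contains the class of every polynomial. Polynomials are dense by Fejér's theorem, and the range is closed. The induced map is therefore onto, and hence injective.

So every element of the kernel has the form $h=h_0(y)+h_1(y)\cos x$, where $h_k$ solves Eqs. (21)–(23). The area condition in Eq. (20) is Eq. (26) for $h_1$, so $h_1=0$. The condition on $n-2p$ is then Eq. (25) for $h_0$. Together with $s(0,0)=0$ it gives $h_0=0$ and $\dot\epsilon=0$.

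The implicit function theorem now applies. *For every $z\in(z_*,1/3)$ and every $(j,d,\chi)$ near $(1,0,0)$, Eq. (20) has a unique solution near the background, and it depends smoothly on $(j,d,\chi)$.* Related vacuum rigidity results are known for static solutions [19, 20] and near degenerate horizons [21]. They are not used here.

The Kerr-de Sitter family, with $t$ suitably scaled, solves Eq. (20) with $\chi=0$ and $d=16\pi r_0\eta/\Xi$. At $\eta=0$ its area $A_0=8\pi z/(1+3z)$ has nonzero derivative. Since $A_0$ is a smooth function of $(j,d)$, this forces $\partial j/\partial z\ne0$. We may therefore use $(z,\eta)$ in place of $(j,d)$, and the solution with $\chi=0$ is Kerr-de Sitter with these parameters.

## V. Black holes with hair

Substituting the solution of Eq. (20) into $E_\psi=0$ leaves one equation,

$$\mathcal G(z,\eta,\chi)=0,\qquad\text{with}\quad \mathcal G(z,\eta,0)\equiv0.\tag{29}$$

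Put $\mu=\cos\theta$. At $\eta=0$ and $\chi=0$, the derivative of $\mathcal G$ in $\chi$ is, up to a positive constant factor,

$$B(\partial_x^2+\cot x\,\partial_x)+\mathcal A,\qquad \mathcal A=\partial_\mu(1-\mu^2)(1+a^2\mu^2)\partial_\mu+3m(z+a^2\mu^2).\tag{30}$$

Let $\sigma_0>\sigma_2>\cdots$ be the eigenvalues of $\mathcal A$ on even functions, with normalized eigenfunctions $S_\ell$ and $S_0>0$. They are simple and analytic in $z$ on $[z_*,1/3]$. The operator (30) has eigenfunctions $P_k(\cos x)S_\ell$, where $P_k$ is the Legendre polynomial, with eigenvalues $\sigma_\ell-k(k+1)B$.

The minimax principle gives

$$\sigma_0\ge3mz,\qquad \sigma_\ell\le3m(z+a^2)-\ell(\ell+1).\tag{31}$$

With a prime now denoting $d/dz$, we have $(a^2)'=-B/(1+z)$ and $B'=6-B/(1+z)\ge5$. First order perturbation theory gives

$$\sigma_\ell'=3m-\frac B{1+z}\int_{-1}^1\mu^2\left[3mS_\ell^2-(1-\mu^2)(\partial_\mu S_\ell)^2\right]d\mu.\tag{32}$$

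**Zero modes.** By Eq. (31),

$$\int(1-\mu^2)(\partial_\mu S_0)^2\,d\mu\le3m(z+a^2)-\sigma_0\le3ma^2.$$

Hence $\sigma_0'\le3m(1+a^2)\le4m$, and

$$B\sigma_0'\le12mz<15mz\le B'\sigma_0.\tag{33}$$

Thus $\sigma_0/B$ decreases, with nonzero derivative, from $+\infty$ at $z_*$ to $m$ at $z=1/3$. For every integer $k\ge1$ with $k(k+1)>m$ there is exactly one $z_k\in(z_*,1/3)$ at which

$$\sigma_0=k(k+1)B.\tag{34}$$

The eigenvalue of $\chi_k=P_k(\cos x)S_0$ crosses zero there with nonzero speed. Moreover $z_k-z_*=O(k^{-2})$. This is where rotation enters: it makes $B$ arbitrarily small, so that any $m>0$ suffices.

**Simplicity.** We need the kernel at $z_k$ to be spanned by $\chi_k$. This requires $\sigma_\ell\ne\hat k(\hat k+1)B$ for all even $\ell\ge2$ and all integers $\hat k\ge0$.

If $m\le6$, Eqs. (13) and (31) make all these $\sigma_\ell$ negative, so every $z_k$ qualifies. If $m>6$, only the finitely many $\ell$ with $\ell(\ell+1)<m$ matter. We take $k$ large and distinguish three cases.

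(i) If $\sigma_\ell(z_*)<0$, then $\sigma_\ell(z_k)<0$ for large $k$.

(ii) If $\sigma_\ell(z_*)=0$, then $\sigma_\ell/B$ is analytic on $[z_*,1/3]$, and by Eq. (32) it equals $m/2$ at $z_*$. Suppose it were constant. At $z=1/3$ we would have $\ell(\ell+1)=m/2$ and $\sigma_\ell'=mB'/2=21m/8$. But there $S_\ell$ is a Legendre polynomial, for which

$$\int\mu^2S_\ell^2\,d\mu=\frac{2\ell^2+2\ell-1}{4\ell^2+4\ell-3}>\frac12.$$

The integral in Eq. (32) then exceeds $3m/2-\ell(\ell+1)=m$, so $\sigma_\ell'<9m/4$. This is a contradiction. Hence $\sigma_\ell/B$ is not constant, and it avoids the integers in a punctured neighbourhood of $z_*$.

(iii) If $\sigma_\ell(z_*)>0$, put $\vartheta_\ell=\sqrt{\sigma_\ell(z_*)/\sigma_0(z_*)}\in(0,1)$. A second zero mode at $z_k$ would require

$$\hat k=k\vartheta_\ell-\tfrac12(1-\vartheta_\ell)+O(k^{-1}).$$

By Dirichlet's theorem on simultaneous approximation, there is a sequence $k\to\infty$ along which all the $k\vartheta_\ell$ tend to zero modulo one. Since $0<(1-\vartheta_\ell)/2<1/2$, the right side is not an integer far along this sequence.

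So for every $m>0$ the kernel at $z_k$ is one dimensional for infinitely many $k$.

**The nonlinear solutions.** Fix such a $k$ and take $z_k$ as the background in Secs. III and IV. We use the argument of Crandall and Rabinowitz [22]. Put $\chi=\tau(\chi_k+\chi_\perp)$, with $\chi_\perp$ orthogonal to $\chi_k$ in the measure $w\sin x\,dx\,dy$. By Eq. (29), $\mathcal G/\tau$ extends smoothly to $\tau=0$. It vanishes at $z=z_k$, $\chi_\perp=0$, $\tau=\eta=0$.

At that point its derivative in $\chi_\perp$ is an isomorphism onto the orthogonal complement of $\chi_k$. Its derivative in $z$ has a nonzero component along $\chi_k$, because the eigenvalue crosses zero with nonzero speed. The implicit function theorem therefore gives $z$ and $\chi_\perp$ as smooth functions of $(\tau,\eta)$ near $(0,0)$.

By Sec. III all the field equations hold, and

$$\psi=\psi_0+\tau\left[P_k(\cos x)S_0+O(|\tau|+|\eta|)\right],\tag{35}$$

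with the error measured in $C^2$. The zeros of $P_k$ are simple and $S_0>0$. So for $\tau\ne0$ the set $\psi=\psi_0$ consists of exactly $k$ spheres separating the horizons.

**Regularity.** The $e_2$ component of $E_\Phi=0$ is the integrability condition for Eq. (8). By Eq. (15), the resulting $\Omega$ is smooth, even across every side, and equal to a constant $\Omega_H$ on each horizon.

Equations (17) and (20) give $n=2p$ along both axes. The cone angle thus keeps its background value $2\pi$. Equation (17) also shows that the surface gravity $\kappa=e^{-\gamma}|W_X|$ is a positive constant on each horizon.

Near $X=y=0$, put $\hat\varphi=\varphi-\Omega_Ht$ and use the coordinates

$$(X\cosh\kappa t,\ X\sinh\kappa t,\ y\cos\hat\varphi,\ y\sin\hat\varphi).$$

The metric (7) is $e^{2\gamma-2u}$ times the flat metric, plus a quadratic expression in the smooth forms $X^2dt$ and $y^2d\hat\varphi$. All coefficients are smooth functions of $X^2$ and $y^2$. The same holds along the other sides and corners, so the metric is smooth on the axes and up to two bifurcate Killing horizons.

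The Komar angular momentum is proportional to $j[Y_0(y_1)-Y_0(0)]\ne0$. For $\eta>0$ we have $A_0<A_\pi$, so $x=0$ is the black hole horizon. Since $\phi$ is smooth and positive, the Brans-Dicke metric is regular as well. We have proved the following.

**Theorem 2.** *Let $\omega>-3/2$ and let $U$ satisfy Eq. (6). For infinitely many integers $k$ there is a smooth two-parameter family, labelled by small $(\tau,\eta)$, of stationary axisymmetric solutions of the theory (1) with $F=0$ and $\Sigma=[0,\pi]\times S^2$. If $m\le6$, every $k\ge1$ with $k(k+1)>m$ occurs. The solutions have regular axes, two smooth nondegenerate horizons and nonzero angular momentum. For $\tau=0$ and $\eta\ne0$ they are Kerr-de Sitter black holes. For $\tau\ne0$ the scalar field crosses $\psi_0$ exactly $k$ times between the horizons.*

A function with nondegenerate critical points has a barrier exactly when it has a local maximum. Combining Theorems 1(a) and 2, we reach the main result.

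**Theorem 3.** *Let $\omega>-3/2$ and $V>0$, and suppose that all critical points of $V/\phi^2$ are nondegenerate. Every stationary axisymmetric black hole with a cosmological horizon has a constant Brans-Dicke field if and only if $V/\phi^2$ has no local maximum. The same holds if only solutions with $F=0$ are admitted.*

As an example, take

$$V=\frac{4\lambda\phi^3}{1+\phi^2},\qquad U=\lambda\,{\rm sech}\frac{\psi}{\sqrt{\omega+3/2}},\qquad\lambda>0.\tag{36}$$

Here $U''/U\ge-m$ with $m=2/(2\omega+3)$. For every $\omega\ge-3/4$, Theorem 1(b) excludes hair on all static black holes with $F=0$. Theorem 2 nevertheless gives rotating hairy black holes for every $k\ge1$, however large $\omega$ is.

## VI. Black holes in Brans-Dicke-Ni theory

When $F=0$, a coupling between the scalar and Maxwell fields plays no role. Our results therefore apply to the dilaton theory from which the Brans-Dicke-Ni theory of [4] is obtained. In it $\psi=\sqrt2\,\bar\phi$, and the potential [23] is

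$$U=\frac{\lambda e^{-2\bar\phi/\alpha}}{3(1+\alpha^2)^2}\left[\alpha^2(3\alpha^2-1)+8\alpha^2H+(3-\alpha^2)H^2\right],\qquad H=e^{(\alpha+1/\alpha)\bar\phi}.\tag{37}$$

We take $\lambda>0$ and $\alpha\ne0$. Differentiating gives

$$\frac{dU}{d\bar\phi}=\frac{2\lambda\alpha\,e^{-2\bar\phi/\alpha}}{3(1+\alpha^2)^2}(H-1)\left[(3-\alpha^2)H+3\alpha^2-1\right].\tag{38}$$

The point $H=1$ is a minimum, with $U=\lambda$. For $1/3\le\alpha^2\le3$ the last bracket is positive, so there is no barrier and Theorem 1(a) applies. For all other $\alpha$ there is exactly one more zero, $H=(3\alpha^2-1)/(\alpha^2-3)$, and it is simple. It is therefore a nondegenerate maximum with $U>\lambda$, and Theorem 2 applies.

*Thus, for the potential (37), hairy black holes with $F=0$ and a cosmological horizon exist if and only if $0<\alpha^2<1/3$ or $\alpha^2>3$.*

## VII. Conclusion and discussion

The constancy of the Brans-Dicke field, found in [4] for the quadratic potential and in [5–8] for convex ones, has an exact criterion. For positive potentials with nondegenerate Einstein frame critical points, it holds precisely when $V/\phi^2$ has no local maximum. Uncharged static hair requires $U''<-4U/3$ somewhere, whereas rotating hair appears at every nondegenerate maximum. In the Einstein frame the new solutions contain a single real, stationary, minimally coupled field obeying the dominant energy condition.

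These results have definite limits. The solutions have small scalar amplitude and lie near the rotating Nariai family, so their two horizons are of comparable size. We have constructed the region between the horizons, which is where the no-hair theorems are posed, and have not determined the behaviour beyond the cosmological horizon. Degenerate maxima are not covered. Stability has not been studied, although we expect the solutions to be unstable, as the static ones of [6] are.
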